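\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\cont}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Tree}{\mathbb T}
\newcommand{\Prep}{\mathbb A}
\newcommand{\Poset}{\mathbb P}
\newcommand{\Reals}{\mathbb R}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title{An analogue of the Sacks model with continuum $\aleph_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For an analytic relation $R$ let $\dd(R)$ be the least number of
sections of $R$ needed to cover the reals. It is shown to be consistent
with $2^{\aleph_0}=\aleph_3$ that every inequality
$\dd(R)<2^{\aleph_0}$ which can be forced is already true. For
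invariants of this form, the optimality of the iterated Sacks model is
therefore not tied to $\aleph_2$. No large cardinals are used. The
theorem is applied to decompositions into smooth sets.
\end{abstract}
\maketitle

\section{Introduction}

The problems considered here ask how many sets from a simply defined
family are needed to cover a Polish space. The cardinal $2^{\aleph_0}$
will be written $\cont$.

\begin{defin}
For $R\subseteq 2^\omega\times 2^\omega$ let $\dd(R)$ be the least size
of a set $U\subseteq 2^\omega$ such that for every $x\in 2^\omega$
there is $u\in U$ with $(x,u)\in R$. If there is no such set let
$\dd(R)=\infty$.
\end{defin}

Only analytic relations will be considered, and in a forcing extension
they are interpreted by their codes. Relations on other Polish spaces
reduce to these by Borel isomorphisms. The cardinals of Cicho\'n's
diagram have this form, as does the number of $C^1$ curves needed to
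cover the plane.

Stepr\=ans \cite{St} proved that Euclidean space can be the union of
fewer than $\cont$ smooth sets of lower dimension. Ciesielski and
Pawlikowski \cite{CP1,CP2,CP3} found many more inequalities
$\dd(R)<\cont$ which hold in the iterated Sacks model. Zapletal
\cite{Za} explained this: assuming large cardinals, a tame invariant
which is below $\cont$ in some forcing extension is below $\cont$ in
the Sacks model. All these arguments use countable support iteration and
give $\cont=\aleph_2$; see \cite{Br} for this limitation. Products are
no substitute, since a pair of reals which are mutually generic over the
code of a $C^1$ curve does not lie on it. A larger continuum has been
reached for particular relations, notably by Abraham and Geschke
\cite{AG} for coverings by continuous functions.

Theorem~\ref{main} treats all analytic relations at once. It provides a
model of $\cont=\aleph_3$ with the following property: \emph{if $R$ is
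any analytic relation of the model and $\dd(R)<\cont$ holds in some
forcing extension, then $\dd(R)\leq\aleph_2$ already.} In particular, no
consistent inequality of this kind implies that $\cont=\aleph_2$. I know
of no earlier model with this property and $\cont>\aleph_2$.

A ccc forcing will add reals at the nodes of a tree of height
$\omega_3$, and only one branch will be kept. Every condition can be
duplicated above any node, and this keeps $\aleph_3$ of the reals
distinct. Sections 2 and 5 show how to cover one real without losing
duplication, provided only countably many levels are involved. Two such
steps can conflict, since they may require the duplicates to lie in
different directions. Section 4 removes the conflict by passing to
existentially closed forcings, and Section 6 assembles the pieces.

Several ideas are borrowed. Duplicating finite conditions in covering
problems goes back to \cite{ARS}; see also \cite{KV}. The towers of
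Section 2 are related to Mycielski's fusion \cite{My} and to the prisms
of \cite{CP2}, and Lemma~\ref{kernel} adapts the diagonal argument
behind \cite{Za}. Definition~\ref{pairs} is Brendle's notion of a correct
diagram. Amalgamation over existentially closed structures comes from
model theory, and building a ccc forcing from isomorphic smaller pieces
is familiar from morass constructions such as \cite{Ir}.

\section{An absolute consequence of $\dd(R)<\cont$}

\begin{defin}
Let $A$ be a well ordered set of \emph{levels}, with least element $0$.
An \emph{$A$-shape} is a set with equivalence relations $\sim_\alpha$,
for $\alpha\in A$, which become finer as $\alpha$ increases and such that
any two points are $\sim_0$-equivalent. The classes of $\sim_\alpha$ are
called $\alpha$-classes. Two $\alpha$-classes are \emph{siblings} if
their points are $\sim_\beta$-equivalent for all $\beta<\alpha$ in $A$,
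and a \emph{family} is a maximal set of siblings. A map between shapes
is a \emph{homomorphism} if it preserves each $\sim_\alpha$, and an
\emph{embedding} if it also preserves each $\not\sim_\alpha$.
\end{defin}

\begin{defin}
Let $A$ be countable, with a largest level $\mu\neq0$. A \emph{tower}
over $A$ consists of a list $\{\alpha_n\}_{n\in\omega}$ of the non-zero
levels, each occurring infinitely often, and non-empty finite shapes
$F_n$ on which $\sim_\mu$ is equality. It is required that $F_n\times2$
be a subshape of $F_{n+1}$, where
\[(f,i)\sim_\alpha(g,j)\iff f\sim_\alpha g\text{ and }
(\alpha<\alpha_n\text{ or }i=j).\]
A \emph{thread} is a sequence $z=\{z_n\}_{n\geq m}$, which cannot be
prolonged backwards, such that $z_n\in F_n$ and $z_{n+1}=(z_n,i)$ for
some $i$, called the bit of $z$ at $n$.
\end{defin}

The set $Z$ of threads is a countable disjoint union of Cantor sets. It
is also a shape: if $z$ and $z'$ are defined at $n$, let
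$z\sim_\alpha z'$ when $z_n\sim_\alpha z'_n$ and the two threads have the
same bit at each $j\geq n$ with $\alpha_j\leq\alpha$. This does not
depend on $n$. On a finite set of threads the map $z\mapsto z_n$ is an
embedding for all large $n$.

\begin{defin}
A set $Y\subseteq Z$ is \emph{dense} if, whenever $z\mapsto z_n$ embeds a
finite, possibly empty, $K\subseteq Y$ and $f\in F_n$, there is $y\in Y$
such that $y_n=f$ and $z\mapsto z_n$ embeds $K\cup\{y\}$. Given functions
$\{c_k\}_{k\in\omega}$ on $Y$, the set $Y$ \emph{unfolds} if for every
$k$ and every homomorphism $\psi$ from a finite shape $G$ into $Y$ there
is an embedding $e:G\to Y$ with $c_k\circ e=c_k\circ\psi$.
\end{defin}

These notions relativize to a $\lambda$-class $t$ of $Z$. For density
\emph{in $t$}, consider only those $f$ which lie on a thread of $t$. For
unfolding \emph{in $t$}, consider only those $G$ which form a single
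$\lambda$-class. If $\lambda<\mu$ then $t$ is itself the set of threads
of a tower over $\{\alpha\in A:\alpha\geq\lambda\}$, and the relative
notions are the original ones for that tower. To obtain it, keep the
points lying on threads of $t$ and skip the steps with
$\alpha_n\leq\lambda$, at which all these threads have the same bit.

\begin{lemma}\label{kernel}
Let $\aleph_0\leq\kappa<\cont$ and $\lambda\in A$, and let $c_k$ be
functions on $Y_0\subseteq Z$ with at most $\kappa$ values each. Suppose
that $Y_0\cap t$ is dense in $t$ and unfolds in $t$ for every
$\lambda$-class $t$. Then some countable $Y\subseteq Y_0$ is dense and
unfolds. The supposition is automatic if $\lambda=\mu$ and $Y_0=Z$.
\end{lemma}

\begin{proof}
A \emph{figure} is a finite shape $G$ together with some $k$ and a
function $c$ from $G$ to the range of $c_k$. It is realized in a set if
there is an embedding $e$ of $G$ into that set with $c_k\circ e=c$. Up to
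isomorphism there are at most $\kappa$ figures.

Shrink $Y_0$ by transfinite recursion, intersecting at limits. Suppose
that some figure is realized, by the remaining threads, in a positive
finite number of the members of some family at a level in $(0,\lambda]$.
Then \emph{delete} these finitely many classes. Each figure acts at most
once on each family, so at most $\kappa$ members of any family are ever
deleted. Let $Y_1$ be the final set. It consists of the threads of $Y_0$
none of whose classes was deleted.

To see that $Y_1$ is dense let $K$, $n$ and $f$ be given. If
$f\sim_\lambda z_n$ for some $z\in K$, use density in the
$\lambda$-class of $z$. Otherwise let $\beta$ be the least non-zero level
at which $f$ is equivalent to no $z_n$ with $z\in K$. If $K\neq\emptyset$
choose $z\in K$ with $f\sim_\alpha z_n$ for all $\alpha<\beta$. Start a
thread at $f$ and give it the bits of $z$ at those $j\geq n$ for which
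$\alpha_j<\beta$. Then, by recursion on $\alpha\in[\beta,\lambda]$, choose
its bits on $\{j\geq n:\alpha_j=\alpha\}$. The $\cont$ possible choices
determine distinct siblings, so one which was not deleted can be chosen.
The result is a $\lambda$-class $t$ which has a thread through $f$ and
satisfies $Y_0\cap t\subseteq Y_1$. Any $y\in Y_0\cap t$ with $y_n=f$ is
as required.

To see that $Y_1$ unfolds use induction on $|G|$, with the added
requirement that $e(g)\sim_\beta\psi(g)$ at each $\beta\leq\lambda$ at
which $G$ is a single class. If $G$ is a single $\lambda$-class the
hypothesis applies. Otherwise let $G_1,\dots,G_m$ be its classes at the
least level $\alpha$ where it has more than one. By induction the figure
$(G_j,k,c_k\circ\psi)$ is realized in the $\alpha$-class containing
$\psi[G_j]$. These classes belong to one family, and each of the figures
is realized in infinitely many members of that family. Realize them in
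distinct members.

Finally, closing under witnesses to the two properties gives a countable
$Y\subseteq Y_1$.
\end{proof}

Fix a $G_\delta$ set $\Gamma\subseteq(2^\omega)^4$ such that the sets
$R_a=\{(x,u):\exists w\ (a,x,u,w)\in\Gamma\}$ form the usual
parametrization of the analytic relations.

\begin{defin}
A real $a$ is \emph{tractable} if for every tower and every Borel
$x:Z\to2^\omega$ there are a countable dense $Y\subseteq Z$ and functions
$u,w:Y\to2^\omega$ such that
\begin{itemize}
\item $(a,x(z),u(z),w(z))\in\Gamma$ for all $z\in Y$
\item $Y$ unfolds for the functions $c_k(z)=(z_k,u(z),w(z)\rest k)$.
\end{itemize}
Here ``undefined'' counts as a value of $z_k$.
\end{defin}

\begin{lemma}\label{absolute}
Tractability is a $\Pi^1_2$ property. If $\dd(R_a)<\cont$ then $a$ is
tractable.
\end{lemma}

\begin{proof}
Being a code for a well ordering, a tower over it and a Borel function
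is $\Pi^1_1$. For such a code the existence of $Y$, $u$ and $w$ is
$\Sigma^1_1$. For the second assertion, choose $u(z)$ for each $z\in Z$
from a fixed witness to $\dd(R_a)<\cont$, choose a corresponding $w(z)$,
and apply Lemma~\ref{kernel} with $\lambda=\mu$.
\end{proof}

By Shoenfield's theorem, tractability is absolute between all the models
considered below.

\section{Systems}

Assume the Generalized Continuum Hypothesis. From now on, sets of levels
are subsets of $\omega_3$ containing $0$. If $A\subseteq A'$ then every
$A'$-shape is also an $A$-shape. If $F$ is an $A'$-shape and
$\phi:G\to F$ is an $A$-homomorphism, then $G$ has a \emph{coarsest
expansion} to an $A'$-shape for which $\phi$ is an $A'$-homomorphism:
\[g\sim_\alpha g'\iff\phi(g)\sim_\alpha\phi(g')\text{ and }
g\sim_\beta g'\text{ for all }\beta\in A\cap(\alpha+1).\]

Call a non-empty $A$-shape \emph{rich} if all its families at non-zero
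levels are infinite. If $F\subseteq F'$ are finite, every embedding of
$F$ into a rich shape extends to $F'$. Indeed, a new point can be sent
into an unused sibling at the first level where it parts from all the old
points.

Let $\Tree$ be the set of finitely supported $f:\omega_3\to\omega$ with
$f(0)=0$, and let $f\sim_\alpha g$ mean that $f$ and $g$ agree on
$\alpha+1$. Let $\Tree_A$ consist of the functions supported in $A$ and
let $\zero$ be the zero function. Then $\Tree_{A'}$ is a rich $A$-shape
whenever $A\subseteq A'$.

\begin{defin}
A \emph{variable} of level $\alpha$ is a member of
$\{\alpha\}\times\omega_2$. If $v$ has level $\alpha$ and $f$ is a point
of a shape, $v(f)$ is the pair formed by $v$ and the $\alpha$-class of
$f$. A \emph{pattern} on the shape is a finite partial function from such
pairs to $2$. If $G$ is finite, $\psi:G\to F$ is a homomorphism and $p$
is a pattern on $F$, the \emph{pullback} $\psi^*p$ is the pattern on $G$
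given by $\psi^*p(v(g))=p(v(\psi(g)))$ whenever the right side is defined.
\end{defin}

A pattern on a subshape is regarded as a pattern on the whole shape. An
embedding carries a pattern to a \emph{copy} of it.

\begin{defin}
A \emph{system} $S$ is a non-empty set of patterns on $\Tree$ in a
specified set $X_S$ of variables, satisfying the following conditions.
Here $A_S$ consists of $0$ and the levels of the members of $X_S$.
\begin{enumerate}
\item $S$ is closed under subsets, and each member of $S$ extends in $S$
to any given $v(f)$ with $v\in X_S$.
\item If $p\in S$, $G\subseteq\Tree$ is finite and $\psi:G\to\Tree$ is an
$A_S$-homomorphism, then $\psi^*p\in S$.
\end{enumerate}
\end{defin}

By (2), membership in $S$ is invariant under copying. So for any
$A_S$-shape $T$ one may let $S[T]$ be the set of patterns on $T$ which
have a copy in $S$, ordered by reverse inclusion. Two of its members are
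compatible just when their union is a member.

\begin{lemma}\label{nearest}
Let $T\subseteq T'$ be $A_S$-shapes with $T$ rich. Suppose that for each
$f\in T'$ there is $f^-\in T$ such that $f\sim_\alpha f^-$ whenever $f$
is $\sim_\alpha$-equivalent to a point of $T$. Then $S[T]$ is a complete
suborder of $S[T']$. This applies to $\Tree_A\subseteq\Tree_{A'}$ when
$A_S\subseteq A\subseteq A'$.
\end{lemma}

\begin{proof}
Let $q\in S[F]$, where $F\subseteq T'$ is finite and contains $f^-$ for
each $f\in F\setminus T$. Extend the identity on $F\cap T$ to an
embedding $e:F\to T$. Suppose that $H\subseteq T$ is finite and that
$r\in S[H]$ contains the copy of $q$ under $e$. The union of $e$ and the
identity on $H$ is a homomorphism, and the pullback of $r$ along it
contains $r\cup q$. So $r$ is compatible with $q$. For the last assertion
let $f^-$ be $f$ cut off at the first point of its support outside $A$.
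\end{proof}

\begin{defin}
Suppose that $X_S\subseteq X_{S'}$ and that the system $S$ consists of
those members of the system $S'$ whose variables lie in $X_S$. Then
$p\in S$ is a \emph{reduction} of $q\in S'$ to $S$ if every member of $S$
containing $p$ is compatible with $q$. If every $q\in S'$ has a
reduction, $S'$ is an \emph{extension} of $S$, written $S\leq S'$.
\end{defin}

In that case every $r\in S$ compatible with $q$ is contained in a
reduction of $q$. By the richness of $\Tree$, being a reduction is
invariant under copying and so makes sense on any $A_{S'}$-shape. For any
rich $A_{S'}$-shape $T$, the relation $S\leq S'$ says that $S[T]$ is a
complete suborder of $S'[T]$. The union of a $\leq$-chain is a system
extending each member of the chain.

\begin{defin}
A system $S$ is \emph{small} if $A_S$ is countable, $|X_S|\leq\aleph_1$
and $S[F]$ is ccc for each finite shape $F$.
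\end{defin}

For countable $A_S$, the last condition says that $S[\Tree_{A_S}]$ is
ccc. Recall from \cite{ST} that the union of a continuous chain of ccc
orders, each complete in the later ones, is ccc. So smallness passes to
the union of a continuous $\leq$-chain of length $\omega_1$ with a fixed
set of levels. It also passes to the union of any countable $\leq$-chain.

\begin{lemma}\label{small}
An extension $S'$ of a small system $S$ by countably many variables is
small.
\end{lemma}

\begin{proof}
Given $q_\xi\in S'[F]$ for $\xi\in\omega_1$, choose reductions $p_\xi$
containing the $X_S$ part of $q_\xi$. There are only countably many
finite shapes over $F$, up to isomorphism. So it may be assumed that all
the $p_\xi$ are on one finite shape and that all the $q_\xi$ have the same
part outside $X_S$. If $p_\xi$ and $p_\eta$ are compatible then
$p_\xi\cup p_\eta\cup q_\xi$ belongs to $S'$ and contains $q_\eta$.
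\end{proof}

\section{Amalgamating systems}

\begin{defin}
Let $S\leq S'$, let $F$ be finite and let $q\in S'[F]$. A \emph{strong
reduction} of $q$ is a $p\in S[F]$ such that $\psi^*p$ is a reduction of
$\psi^*q$ for every $A_{S'}$-homomorphism $\psi$ from a finite shape into
$F$. If strong reductions always exist, $S$ is \emph{tame} in $S'$. A
small system is \emph{saturated} if it is tame in every extension.
\end{defin}

A strong reduction of $q$ can be taken to contain the $X_S$ part of $q$.
Using coarsest expansions, one sees that if $B\leq C\leq S$ and $B$ is
tame in $S$ then $B$ is tame in $C$.

\begin{defin}\label{pairs}
For $C\leq S$ and $C'\leq S'$, write $(C,S)\leq(C',S')$ if $C\leq C'$,
$S\leq S'$ and every reduction to $C$ of a member of $S$ is also a
reduction of it to $C'$.
\end{defin}

This relation is transitive, and the following is immediate from the
definitions.
\begin{itemize}
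\item[($*$)] If $\{(C^\xi,S^\xi)\}_\xi$ is a chain of pairs with termwise
union $(C,S)$, then $C\leq S$ and $(C^\xi,S^\xi)\leq(C,S)$ for all $\xi$.
If each $C^\xi$ is tame in $S^\xi$ then $C$ is tame in $S$.
\end{itemize}

\begin{lemma}\label{amalgam}
Let $B$ be tame in $S$, let $B\leq B'$ and suppose that
$X_S\cap X_{B'}=X_B$. For $B\leq C\leq S$ let
\[C'=\{q\cup r: q\in C\text{ and }r\in B'
\text{ have a common reduction to }B\}.\]
Then $C'$ is a system, $B'\leq C'\leq S'$ and $(C,S)\leq(C',S')$. If $C$
is tame in $S$ then $C'$ is tame in $S'$.
\end{lemma}

\begin{proof}
It is straightforward that $C'$ satisfies condition (1), that it
restricts to $C$ and to $B'$, and that it is a restriction of $S'$.

For (2), let $q\in C$ and $r\in B'$ have the common reduction $p$, and
let $\psi$ be a homomorphism into a finite $F$ carrying all three. Choose
a strong reduction $p_1\supseteq p$ of $q\cup p$. Then $p_1\cup r\in B'$
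and hence $\psi^*(p_1\cup r)\in B'$. So $\psi^*r$ has a reduction
containing $\psi^*p_1$, and this is also a reduction of $\psi^*q$.

With the same notation, $q\cup p$ is a reduction of $q\cup r$ to $C$,
because any member of $C$ containing $q\cup p$ has a reduction containing
$p$. So $C\leq C'$, and likewise $B'\leq C'$.

Now let $c\in C$ be a reduction of $q\in S$. Let $c_1\supseteq c$ in $C$
and $r\in B'$ have the common reduction $p$. Then $c_1\cup p\in C$, so
$q\cup c_1\cup p\in S$, so $q\cup c_1$ has a reduction containing $p$.
Hence $q\cup c_1\cup r\in S'$. This shows that $c$ is a reduction of $q$
to $C'$.

Finally, let $q\in S$ and $r\in B'$ have the common reduction $p$ and let
$c\supseteq p$ be a reduction of $q\cup p$ to $C$. Then $c\cup r\in C'$,
and by the last paragraph it is a reduction of $q\cup r$. So
$C'\leq S'$. If $c$ is a strong reduction, the same paragraph shows that
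each $\psi^*(c\cup r)$ is a reduction of $\psi^*(q\cup r)$. The
restriction of $c\cup r$ to the given shape carrying $q\cup r$ is then a
strong reduction.
\end{proof}

Tameness was not used in the arguments about ordinary reductions, which
are therefore symmetric in the two sides. In particular, a continuous
$\leq$-chain of systems $B'$ yields a continuous $\leq$-chain of systems
$C'$.

The remaining task of this section is to find saturated systems. In the
next two lemmas $S\leq S'$, $A=A_S$ and $A'=A_{S'}$.

\begin{lemma}\label{blind}
Let $H_1$ and $H_2$ be expansions of the same finite $A$-shape $H$ to
$A'$-shapes, and suppose that they agree on $G\subseteq H$. Let
$q\in S'[G]$ and $r\in S[H]$. If $q\cup r\in S'[H_1]$ then
$q\cup r\in S'[H_2]$.
\end{lemma}

\begin{proof}
Choose a reduction $p\supseteq r$ of $q$ on a finite $K\supseteq H_1$.
Glue $K$ to a copy of $H_2$ along $G$. For $\alpha>0$, let points from
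the two sides be $\sim_\alpha$-equivalent only if both are
$\sim_\alpha$-equivalent to one point of $G$. The map which fixes $K$ and
sends the copy of $H_2$ onto $H_1$ is an $A$-homomorphism. Hence the
union of $p$ with the copy of $r$ on $H_2$ belongs to $S$, and it is
compatible with $q$ by the choice of $p$.
\end{proof}

Thus it makes sense to say that $r\in S[H]$ is compatible with
$q\in S'[G]$, or is a reduction of it, when $H\supseteq G$ is only an
$A$-shape. Expansions of $H$ which extend $G$ exist, since an
$A'$-embedding of $G$ into $\Tree$ extends to an $A$-embedding of $H$.

Let $F$ be finite and $q\in S'[F]$. For an $A$-homomorphism $\phi:G\to F$
with $G$ finite, let $q^\phi$ be the pullback of $q$ to the coarsest
expansion of $G$. Then:
\begin{itemize}
\item[($**$)] If $\psi:G\to F$ is an $A'$-homomorphism, $H\supseteq G$ is
a finite $A'$-shape and $r\in S[H]$ is compatible with $q^\psi$, then
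$r\cup\psi^*q\in S'[H]$.
\end{itemize}
To see this, let $H_1$ be an expansion of the $A$-shape $H$ on which
$r\cup q^\psi$ belongs to $S'$. Let $H_2$ be obtained by intersecting the
relations of $H$ and $H_1$. The identity from $H_2$ to $H_1$ is a
homomorphism, so $r\cup\psi^*q\in S'[H_2]$. As $H_2$ and $H$ agree on
$G$, Lemma~\ref{blind} applies.

\begin{lemma}\label{marks}
Suppose that $A$ has a largest level $\mu$, $F$ is finite and
$q\in S'[F]$. There are an extension $S^+$ of $S$ by finitely many
variables of level $\mu$ and a $p\in S^+[F]$ with the following property.
For every $A$-homomorphism $\phi$ from a finite shape into $F$, each
member of $S$ compatible with $\phi^*p$ is compatible with $q^\phi$.
\end{lemma}

\begin{proof}
Take a new variable $m_f$ of level $\mu$ for each $f\in F$. Consider a
pattern $r^+$ on a finite $A$-shape $H$, and let $r$ be its $X_S$ part.
Let $G$ be the set of pairs $(t,f)$ such that $r^+$ gives $m_f$ the value
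$1$ on the $\mu$-class $t$. Adjoin $(t,f)$ to $H$ as a new point of $t$
and put $\chi(t,f)=f$. Declare that $r^+\in S^+$ if $r\in S$, the map
$\chi$ is an $A$-homomorphism and $r$ is compatible with $q^\chi$.

This set is closed under subsets and restricts to $S$. A member can be
extended to a new variable by the value $0$, and to an old one by
extending $r\cup q^\chi$ in $S'$. A reduction of $q^\chi$ containing $r$
is a reduction of $r^+$.

It remains to check pullbacks. Let $\psi:H'\to H$ be an $A$-homomorphism
and let $G'$ and $\chi'$ be associated with $\psi^*r^+$. Then $\psi$
extends naturally to an $A$-homomorphism $H'\cup G'\to H\cup G$ with
$\chi'=\chi\circ\psi$. Expand $H\cup G$ so that $r\cup q^\chi\in S'$, and
give $H'\cup G'$ the coarsest expansion for $\psi$. On $G'$ this is the
coarsest expansion for $\chi'$. So the pullback of $r\cup q^\chi$
contains $\psi^*r\cup q^{\chi'}$, as required.

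Let $p$ give $m_f(f)$ the value $1$ for each $f\in F$. Then $p\in S^+$,
and $\phi^*p$ gives $m_{\phi(g)}(g)$ the value $1$ for each $g$. The stated
property now follows from the definition of $S^+$.
\end{proof}

\begin{lemma}\label{saturate}
Every small system $S_0$ with a largest level $\mu$ has a saturated
extension. It can be obtained as the union of a continuous $\leq$-chain
$\{S_\xi\}_{\xi\in\omega_1}$ in which each step adds finitely many
variables of level $\mu$.
\end{lemma}

\begin{proof}
Let $A=A_{S_0}$ and $T=\Tree_A$, and set aside $\aleph_1$ new variables
of level $\mu$. A \emph{task} consists of a finite $A$-shape $F$ and a
countable set $W_\phi$ of patterns on $T$, in the available variables,
for each homomorphism $\phi$ from a finite subset of $T$ into $F$. A
system $C$ \emph{meets} the task if there is $p\in C[F]$ such that each
$W_\phi$ is a subset of $C[T]$ which is predense below $\phi^*p$. This
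persists to extensions of $C$. Up to isomorphism there are $\aleph_1$
tasks. List them so that each occurs uncountably often. If the $\xi$th
task is met by an extension of $S_\xi$ by finitely many variables of
level $\mu$, let $S_{\xi+1}$ be such an extension. Otherwise let
$S_{\xi+1}=S_\xi$. The union $S$ of the chain is small.

Suppose that $S\leq S'$ and $q\in S'[F]$. For each $\phi$ let $W_\phi$ be
maximal among the antichains of $S[T]$ which consist of reductions of
$q^\phi$. A member of $S[T]$ is compatible with $q^\phi$ if and only if
it is compatible with a member of $W_\phi$. These countable sets form a
task, which is considered at some stage $\xi$ such that they all lie in
$S_\xi[T]$.

Apply Lemma~\ref{marks} to $S_\xi\leq S'$ to get $S_\xi^+$ and $p$. If
$r^+\in S_\xi^+[T]$ contains $\phi^*p$, let $r\in S_\xi[T]$ be a
reduction of it. Then $r$ is compatible with $q^\phi$, hence with some
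$w\in W_\phi$, and hence $r^+$ is compatible with $w$. So $S_\xi^+$ meets
the task. Therefore $S$ meets it, with some witness $p_1$.

If $\psi$ is an $A_{S'}$-homomorphism from a finite shape into $F$, then,
after copying into $T$, every member of $S$ containing $\psi^*p_1$ is seen
to be compatible with $q^\psi$. By ($**$) it is compatible with
$\psi^*q$. So $p_1$ is a strong reduction of $q$.
\end{proof}

\section{Covering a single real}

A \emph{valuation} of a shape assigns $0$ or $1$ to every $v(f)$ for $v$
in a given set of variables. A pattern is \emph{true} if it is contained
in the valuation. A generic filter on $S[T]$ amounts to a valuation of
$T$. If $\bx$ is a Borel function of countably many variables, with
values in $2^\omega$, then $\bx(f)$ denotes the result of evaluating it at
the point $f$.

\begin{lemma}\label{cover}
Let $S$ be small with a largest level $\mu$, let
$\lambda\in A_S\cap\mu$ and let $T=\Tree_{A_S}$. Let $\ba$ and $\bx$ be
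Borel functions of countably many variables of $S$, those of $\ba$ having
level at most $\lambda$. Then there is an extension $S'$ of $S$ by
countably many variables of levels $\lambda$ and $\mu$, including
variables $u_{n,k}$ of level $\lambda$, such that $S'[T]$ forces:
\[\text{if $\ba(\zero)$ is tractable then }
(\bx(\zero),u_n(\zero))\in R_{\ba(\zero)}\text{ for some $n$.}\]
Here $u_n(f)$ is the real whose $k$th digit is the value of $u_{n,k}(f)$.
\end{lemma}

\begin{proof}
Besides the $u_{n,k}$, take new variables $h_n$ and $w_k$ of level $\mu$,
the latter forming a real $w$. Let $W$ be the extension of $V$ obtained
by collapsing $\aleph_2$ to $\aleph_0$ with finite conditions. In $W$,
call a shape $Y$ with a valuation of the old and new variables a
\emph{witness} if it satisfies these conditions.
\begin{itemize}
\item[(a)] Every embedding of a finite subset of $T$ into $Y$ extends to
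an embedding of $T$ along which the valuation of $X_S$ pulls back to one
which is $S[T]$-generic over $V$.
\item[(b)] Every pullback of a true pattern has a true copy.
\item[(c)] For each $z\in Y$ exactly one $h_n(z)$ has the value $1$. For
this $n$, if $\ba(z)$ is tractable then
$(\ba(z),\bx(z),u_n(z),w(z))\in\Gamma$.
\end{itemize}

\medskip\noindent\textbf{Claim.} \emph{Every $p_0\in S$ has a true copy
in some witness.}\medskip

Granting the claim, let $S'$ be the set of patterns which have a true
copy in some witness. It belongs to $V$ because the collapse is
homogeneous. By (a) and (b) it is a system, and by (a) and the claim it
restricts to $S$.

Let $q\in S'[T]$. Choose an embedding which makes $q$ true in a witness
and extend it to an embedding $e$ of $T$ as in (a). The members of $S[T]$
which are reductions of $q$ or are incompatible with $q$ form a dense set
in $V$. One of them is made true by $e$, and it must be a reduction.
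Hence $S\leq S'$.

Keep $q$ and $e$, let $z=e(\zero)$ and write $\Gamma=\bigcap_jO_j$ with
$O_j$ open. If $\ba(z)$ is not tractable then some member of $S[T]$ made
true by $e$ forces that $\ba(\zero)$ is not tractable. Otherwise let $n$
be as in (c) and fix $j$. Finite initial segments of the four reals in (c)
guarantee membership in $O_j$. Those of $\ba$ and $\bx$ are forced by a
member of $S[T]$ made true by $e$. Those of $u_n$ and $w$, together with
the value of $h_n$, form a true pattern. So $q$ has an extension forcing
that either $\ba(\zero)$ is not tractable, or else $h_n(\zero)$ has the
value $1$ and the corresponding quadruple lies in $O_j$. No member of $S'$
gives the value $1$ to two different $h_n(\zero)$. Since $q$ and $j$ were
arbitrary, the lemma follows.

To prove the claim, work in $W$. Enumerate in type $\omega$ the pairs
$(K,D)$ such that $K\subseteq T$ is finite and $D\in V$ is dense open in
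$S[T]$. Construct a tower over $A_S$ and patterns $p_n\in S[F_n]$,
starting with a copy of $p_0$, so that:
\begin{itemize}
\item $p_{n+1}$ contains the pullback of $p_n$ along the projection
$F_n\times2\to F_n$
\item for each of the first $n$ pairs $(K,D)$, every embedding of $K$
into $F_n\times2$ extends to an embedding $e$ of a finite subset of $T$
into $F_{n+1}$ with $e^*p_{n+1}\in D$.
\end{itemize}
The second item consists of finitely many demands. To meet one, identify
the shape built so far with a subset of $T$ in such a way that the given
embedding of $K$ becomes the identity. Then extend the current pattern
into $D$ and enlarge the shape to carry it.

For a thread $z$ and $v\in X_S$, give $v(z)$ the eventual value of
$p_n(v(z_n))$. This is a valuation of $Z$, for which $\bx$ is a Borel
function on $Z$ and $\ba$ is constant on $\lambda$-classes. Let
$Y\subseteq Z$ be any dense set. An embedding of a finite $K\subseteq T$
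into $Y$ projects to an embedding into $F_n\times2$ for all large $n$, and
any extension of the latter into $F_{n+1}$ lifts to $Y$ by density. So
the embedding can be extended to meet any given $D$. It can also be
extended to any given point $f$ of $T$, by meeting the dense set of
patterns defined at $v(f)$, for some $v$ of level $\mu$. Hence $Y$
satisfies (a). Lifting $F_0$ shows that $Y$ has a true copy of $p_0$.

Now consider a $\lambda$-class $t$ as the set of threads of a tower. If
the value of $\ba$ on $t$ is tractable, apply the definition to
$\bx\rest t$ and obtain a countable $Y_t\subseteq t$ with functions $u$
and $w$. Otherwise let $u$ and $w$ be constant and obtain $Y_t$ from
Lemma~\ref{kernel}. Enumerate $u[Y_t]$ as $\{u^t_n\}_{n\in\omega}$ and,
for $z\in Y_t$, let $h(z)$ be the least $n$ with $u(z)=u_n^t$. Then $Y_t$
is dense in $t$ and unfolds in $t$ for the functions
\[c_k(z)=\bigl(z_k,\ h(z),\ w(z)\rest k,\ \{u^t_n\rest k\}_{n<k}\bigr).\]
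These have only countably many values on $\bigcup_tY_t$. By
Lemma~\ref{kernel}, this union has a dense subset $Y$ which unfolds. For
$z\in Y\cap t$ let $u_n(z)=u^t_n$, let the $w_k(z)$ be the digits of
$w(z)$, and give $h_n(z)$ the value $1$ just when $n=h(z)$. Then (c)
holds. So does (b), since the values of finitely many variables at
finitely many threads are determined by $c_k$ for large $k$.
\end{proof}

\section{The forcing}

\begin{defin}
A \emph{filtration} is a $\leq$-increasing sequence
$\bar S=\{S_i\}_{i\in E}$ of small systems, indexed by a club
$E\subseteq\omega_1$, whose union $S$ satisfies the following conditions.
\begin{itemize}
\item Each $S_i$ is tame in $S$.
\item If $i$ is a limit point of $E$ and $S_{<i}=\bigcup_{j\in E\cap i}S_j$
then $S_{<i}\leq S$.
\end{itemize}
Say that $\bar S'$ \emph{extends} $\bar S$ \emph{on} a club, contained in
both index sets, if $(S_i,S)\leq(S'_i,S')$ for all $i$ in that club. Let
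$\Prep$ be the set of filtrations all of whose terms are saturated,
ordered by extension on some club.
\end{defin}

Restricting a member of $\Prep$ to a smaller club gives an equivalent
condition. If $\bar S'$ extends $\bar S$ on $E$ and $i$ is a limit point
of $E$, then $(S_{<i},S)\leq(S'_{<i},S')$. The reason is that a reduction
to $S_{<i}$ is a reduction to $S_j$, and hence to $S'_j$, for all large
$j\in E\cap i$. By ($*$), the termwise union of a chain of filtrations,
each extending the earlier ones on $E$, is therefore a filtration
extending them all on $E$, provided that its terms are small. This is
always so for countable chains.

Lemma~\ref{amalgam}, applied to the systems $S_j$ and $S_{<j}$, gives two
ways of extending a filtration on its whole index set.
\begin{itemize}
\item[(I)] Countably many new variables can be added freely to every
term. Here $B$ is the system without variables, which is tame in every
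system, and $B'$ is the set of all patterns in the new variables.
\item[(II)] Suppose that $S_j$ is saturated for all $j<i$. Let $B=S_i$
and let $B'$ be an extension given by Lemma~\ref{saturate} or
Lemma~\ref{cover}, with its new variables outside $X_S$. Keep $S_j$ for
$j<i$ and replace it by $S_j'$ for $j\geq i$.
\end{itemize}
In (II) the terms before $i$ remain tame because they are saturated. In
both cases the new terms are small, by Lemma~\ref{small} and the remark
following Lemma~\ref{amalgam}.

\begin{lemma}\label{resaturate}
Every filtration is extended on its whole index set by a member of
$\Prep$.
\end{lemma}

\begin{proof}
Use (I) to add a variable above all existing levels, so that each term
has a largest level. Then saturate the terms in increasing order, using
(II) and taking termwise unions at limit stages and at the end. The $i$th
term changes only countably often, and not at all after it has been
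saturated.
\end{proof}

In particular $\Prep$ is not empty.

\begin{lemma}\label{distributive}
The intersection of $\aleph_1$ dense open subsets of $\Prep$ is dense.
\end{lemma}

\begin{proof}
Starting from a given condition, construct $\bar S^\zeta\in\Prep$ for
$\zeta\in\omega_1$, with decreasing index sets $E_\zeta$, so that
$\bar S^\zeta$ extends all its predecessors on $E_\zeta$. At a successor
stage enter the next dense set and restrict to a suitable club. At a
limit $\delta$ let $E_\delta=\bigcap_{\zeta<\delta}E_\zeta$ and apply
Lemma~\ref{resaturate} to the termwise union.

The set $E$ of limit ordinals $\delta$ with $\delta\in E_\delta$ is a
club. For $\delta\in E$ put $S_\delta=S^\delta_\delta$. These saturated
systems increase and have union $S=\bigcup_\zeta S^\zeta$. Since
$S_\delta\leq S^\delta\leq S$, each is tame in $S$. A limit point $\delta$
of $E$ is a limit point of $E_\zeta$ for every $\zeta<\delta$, so ($*$)
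gives
\[S_{<\delta}=\bigcup_{\zeta<\delta}S^\zeta_{<\delta}\leq
\bigcup_{\zeta<\delta}S^\zeta\leq S^\delta\leq S.\]
Thus $\{S_\delta\}_{\delta\in E}\in\Prep$. It extends each
$\bar S^\zeta$, because for $\delta\in E$ above $\zeta$ one has
$(S^\zeta_\delta,S^\zeta)\leq(S^\delta_\delta,S^\delta)\leq(S_\delta,S)$.
\end{proof}

\begin{lemma}\label{chain}
$\Prep$ has the $\aleph_3$-chain condition.
\end{lemma}

\begin{proof}
A condition is determined by its variables and by the isomorphism types
of the patterns in its terms, and there are at most $\aleph_1$ of each.
Since $\aleph_2^{\aleph_1}=\aleph_2$, the usual $\Delta$-system argument
applies. Among any $\aleph_3$ conditions it yields $\bar S$ and $\bar S'$
with the same index set, an ordinal $\gamma>0$ and a bijection
$\pi:X_S\to X_{S'}$ such that:
\begin{itemize}
\item $S$ and $S'$ have the same variables below level $\gamma$, and
$\pi$ fixes them
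\item the remaining levels of $S$ lie below the remaining levels of $S'$
\item $\pi$ induces an order isomorphism from $A_S$ to $A_{S'}$, also
written $\pi$, and carries each $S_i$ to $S'_i$.
\end{itemize}
Let $\pi_0$ be the identity and $\pi_1=\pi$. For an
$(A_S\cup A_{S'})$-shape $F$, define an $A_S$-shape $F^d$ on $F\times2$ by
\[(f,i)\sim_\alpha(g,j)\iff
\begin{cases}f\sim_\alpha g&\text{if }\alpha<\gamma,\\
i=j\text{ and }f\sim_{\pi_i(\alpha)}g&\text{if }\alpha\geq\gamma.
\end{cases}\]
Matching $(\pi_iv)(f)$ with $v((f,i))$ identifies the patterns on $F$ in
$X_S\cup X_{S'}$ with the patterns on $F^d$ in $X_S$. For $C\leq S$ define
$C^d$ by $C^d[F]=C[F^d]$. A homomorphism $G\to F$ induces a homomorphism
$G^d\to F^d$ with the corresponding pullbacks. So $C^d$ is a system, and
it is small if $C$ is.

The shape $\Tree^d$ is rich, so $C^d\leq S^d$. A strong reduction on
$F^d$ for $C\leq S$ is a strong reduction on $F$ for $C^d\leq S^d$.
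Hence $\{S_i^d\}_i$ is a filtration.

Lemma~\ref{nearest} applies to $\Tree\times\{0\}\subseteq\Tree^d$, with
$(f,i)^-=(f,0)$, and shows that $C\leq C^d$ and $S\leq S^d$. A reduction
on $\Tree\times\{0\}$ remains one on the larger shape $\Tree^d$, so
$(C,S)\leq(C^d,S^d)$. Thus $\{S_i^d\}_i$ extends $\bar S$. The same
argument with $\Tree\times\{1\}$ shows that it extends $\bar S'$. By
Lemma~\ref{resaturate} the two conditions are compatible.
\end{proof}

Let $H$ be $\Prep$-generic over $V$. By the last two lemmas $V[H]$ has the
same cofinalities as $V$ and no new $\omega_1$-sequences of members of
$V$. The unions $S$ of the filtrations in $H$ form a $\leq$-directed
family. Let $\Poset$ be its union. This is a system extending each such
$S$, and by (I) it involves every variable.

\begin{lemma}\label{ccc}
$\Poset$ is ccc in $V[H]$.
\end{lemma}

\begin{proof}
By (I) and Lemma~\ref{distributive}, any $\aleph_1$ members of $\Poset$
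lie in $S[\Tree_{A_S}]$ for some $\bar S\in H$. As $C$ runs through the
systems $S_i$ and $S_{<i}$, the orders $C[\Tree_{A_C}]$ form a continuous
chain of ccc orders with union $S[\Tree_{A_S}]$. Each is complete in the
union, by Lemma~\ref{nearest} and the fact that $C\leq S$.
\end{proof}

\begin{theor}\label{main}
Every model of the Generalized Continuum Hypothesis has a cofinality
preserving forcing extension in which $\cont=\aleph_3$ and the following
are equivalent for every real $a$:
\begin{enumerate}
\item $\dd(R_a)\leq\aleph_2$
\item $\dd(R_a)<\cont$ holds in some further forcing extension
\item $a$ is tractable.
\end{enumerate}
\end{theor}

\begin{proof}
Force with $\Poset$ over $V[H]$ and let $g(v)$ be the value which the
generic valuation gives to $v(\zero)$. The model is $V[H][g]$. It is the
extension of $V[H]$ by the complete subalgebra generated by the events
$g(v)=1$. By Lemma~\ref{ccc}, cofinalities are preserved and this
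subalgebra is the $\sigma$-algebra generated by these events. Since
$\Prep$ adds no countable sequences, each real of the model has the form
$\bx(\zero)$ for a Borel function $\bx$ of countably many variables which
is coded in $V$. In particular $\cont\leq\aleph_3$.

Suppose that $\cont\leq\aleph_2$. Then there is a non-zero
$\gamma<\omega_3$ such that variables below level $\gamma$ suffice for
every real. By (I) and genericity there are variables
$\{y_k\}_{k\in\omega}$ of some level $\alpha\geq\gamma$ such that $\Poset$
extends the system of all patterns in the $y_k$. It is then forced that
the reals $y(f)$ and $y(\zero)$ differ whenever $f\not\sim_\alpha\zero$.
Let $p\in\Poset$ force $y(\zero)=\bx(\zero)$, where $\bx$ uses only levels
below $\gamma$. Take a finite $F\ni\zero$ carrying $p$ and an integer $n$
different from $f(\alpha)$ for all $f\in F$. Let $\tau$ be the
automorphism of $\Tree$, and hence of $\Poset$, which exchanges the values
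$0$ and $n$ at coordinate $\alpha$. Replacing $n$ by $0$ at this coordinate
is a homomorphism from $F\cup\tau[F]$ to $F$, so $p\cup\tau p\in\Poset$.
This condition forces
$y(\tau\zero)=\bx(\tau\zero)=\bx(\zero)=y(\zero)$, which is impossible.
Hence $\cont=\aleph_3$.

It follows that (1) implies (2). That (2) implies (3) follows from
Lemma~\ref{absolute}. Suppose that $a$ is tractable. Write $a=\ba(\zero)$
and fix $\lambda$ above the levels used by $\ba$. Let $x=\bx(\zero)$ be
any real. Any condition in $\Prep$ can be extended, by (I) and by
discarding an initial segment of its index set, to a filtration whose
first term contains the variables of $\ba$ and $\bx$, has $\lambda$ as a
level, and has a largest level above $\lambda$. Apply Lemma~\ref{cover} to
this term, and then (II) and Lemma~\ref{resaturate}. By genericity, some
system $S'$ with the property stated in Lemma~\ref{cover} satisfies
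$S'\leq\Poset$. By Lemma~\ref{nearest}, $S'[\Tree_{A_{S'}}]$ is a complete
suborder of $\Poset$. Since tractability is absolute, $(x,u)\in R_a$ for a
real $u$ of the form $\{g(v_k)\}_{k\in\omega}$, where
$\{v_k\}_{k\in\omega}\in V$ is a sequence of variables of level $\lambda$.
There are only $\aleph_2$ such sequences, and $\lambda$ does not depend on
$x$. So $\dd(R_a)\leq\aleph_2$.
\end{proof}

\begin{corol}
Let $R$ be defined by a $\Sigma^1_1$ formula without parameters. If
$\dd(R)<\cont$ is consistent with ZFC then so is $\dd(R)<\cont=\aleph_3$.
\end{corol}

\begin{proof}
Here $R=R_a$ for a recursive $a$. In a model of $\dd(R)<\cont$ the real
$a$ is tractable, so it is tractable in the constructible universe of
that model. Apply Theorem~\ref{main} there.
\end{proof}

\section{Decomposing with smooth functions}

In \cite{St} the number of sets with a tangent line at each of their
points which are needed to cover the plane is denoted by $\dd_{2,1}$. It
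is proved there that $\cont\leq\dd_{2,1}^+$ and that
$\dd_{2,1}=\aleph_1<\cont=\aleph_2$ is consistent. The same cardinal is
identified with the number of differentiable pieces needed to decompose
a continuous function. Ciesielski and Pawlikowski showed that the three
statements below, with $\aleph_1$ in place of $\aleph_2$, hold after
iterating Sacks forcing $\omega_2$ times over a model of the Continuum
Hypothesis. The first two are in \cite{CP3} and the third is in
\cite{CP1}. They illustrate how Theorem~\ref{main} moves such a result to
$\aleph_3$ without any inspection of its proof.

\begin{theor}
The following hold in the model of Theorem~\ref{main}.
\begin{enumerate}
\item The plane is covered by $\aleph_2$ graphs of $C^1$ functions and
their reflections in the diagonal.
\item For $n\geq1$, the graph of each $n$ times differentiable
$f:\Reals\to\Reals$ is covered by $\aleph_2$ graphs of $C^n$ functions.
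\item For each uniformly bounded sequence of continuous real functions,
$\Reals$ is the union of $\aleph_2$ compact sets on each of which some
subsequence converges uniformly.
\end{enumerate}
In particular $\dd_{2,1}=\aleph_2<\cont=\aleph_3$.
\end{theor}

\begin{proof}
Once the function or sequence is fixed, each statement says that
$\dd(R)\leq\aleph_2$ for a Borel relation $R$. The second coordinate of
$R$ ranges over $C^1(\Reals)$, over $C^n(\Reals)$, or over the pairs
consisting of a compact set and an infinite set of integers. Being $n$
times differentiable is a coanalytic property of a continuous function,
so it is absolute. Forcing the Continuum Hypothesis and then iterating
Sacks forcing therefore makes $\dd(R)<\cont$, and Theorem~\ref{main}
applies. The last assertion follows from (1) and $\cont\leq\dd_{2,1}^+$.
\end{proof}

The last assertion also shows that the bound $\aleph_2$ in
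Theorem~\ref{main} cannot be lowered. Two questions are not settled here.
One is whether the theorem holds with $\cont>\aleph_3$. The proof of
Lemma~\ref{resaturate} depends on the small subsystems of a condition
forming a chain, and this limits conditions to $\aleph_1$ levels. The
other is whether the theorem extends to all the tame invariants of
\cite{Za}, which may also impose a condition on the covering family as a
whole, as the almost disjointness number does.

\end{document}
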